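\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\gReg}{\mathcal{G}^{\textup{reg}}_{n,d}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\sech}{sech}
\allowdisplaybreaks

\title{Cut Sparsification of the Clique at Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $3\le d\le n$, a random $d$-regular graph on $n$ vertices is, with high probability, a cut sparsifier of the clique with error at most $1.55/\sqrt d$. Chen, Shi and Trevisan obtained $(1.595\ldots+o(1))/\sqrt d$, where the $o(1)$ term vanishes if first $n\to\infty$ and then $d\to\infty$. Our bound has no such term, and it is below the Ramanujan bound $2\sqrt{d-1}/d$ for every $d\ge3$.

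When $d\le n$ tends to infinity with $n$, at any rate, we show that the error equals $(2P_*+o(1))/\sqrt d$, where $P_*$ is the Parisi constant. Hence $1.55$ cannot be replaced by anything smaller than $2P_*\approx1.526$.

The main tool for fixed $d$ is a comparison inequality for random perfect matchings. It applies to minimum cuts of prescribed size as well as maximum cuts, although the former lack the convexity used by the standard interpolation method.
\end{abstract}

\section{Introduction}

Write $\cut_H(S)$ for the total weight of the edges of $H$ that leave a vertex set $S$. Following Bencz\'ur and Karger \cite{BK96}, a weighted graph $H$ on $n$ vertices is a \emph{cut sparsifier of the clique with error $\epsilon$} if
\[
\forall S\subseteq V\qquad (1-\epsilon)\,|S|\,(n-|S|)\ \le\ \cut_H(S)\ \le\ (1+\epsilon)\,|S|\,(n-|S|).
\]
A \emph{spectral} sparsifier \cite{ST11,BSS12} must approximate the Laplacian quadratic form on all real vectors, and not only on indicator vectors.

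Give each edge of a $d$-regular graph the weight $(n-1)/d$. By the Alon--Boppana theorem, its spectral error is at least $2\sqrt{d-1}/d-o(1)$, the \emph{Ramanujan bound}. Friedman \cite{Fri08} proved that random regular graphs attain this bound for every fixed $d\ge3$.

Chen, Shi and Trevisan \cite{CST20} showed that cuts can be approximated better. They proved that a random $d$-regular graph has cut error at most $(2\sqrt{2/\pi}+o(1))/\sqrt d$, where $2\sqrt{2/\pi}=1.595\ldots$, and suggested that the true constant is $2P_*$. Here $P_*$ is the ground state energy of the Sherrington--Kirkpatrick (SK) model, numerically $0.7632$ \cite{CR02}. Their proof builds on work of Dembo, Montanari and Sen \cite{DMS17} and of Jagannath and Sen \cite{JS21}, and takes $n\to\infty$ followed by $d\to\infty$. Unlike Friedman's theorem, it therefore gives no explicit bound for any particular degree. It also does not cover degrees that grow with $n$.

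At fixed degree, the two sides of the problem have been studied separately. For the maximum cut, the interpolation method \cite{FL03,PT04} gives replica symmetry breaking bounds; see Coja-Oghlan, Loick, Mezei and Sorkin \cite{CLMS22} and Harangi \cite{Har25}. For sparse cuts, the bounds we know of come from the first moment calculation of Bollob\'as \cite{Bol88} and its refinements \cite{Lam12,KW14,Man26}. The plain first moment calculation gives the constant $2\sqrt{\ln2}=1.665\ldots$ for large $d$.

\subsection{Our Results}

As in \cite{CST20}, $n$ is even and $\gReg$ is the distribution of the union of $d$ independent uniformly random perfect matchings on $n$ vertices.

\begin{theorem}[Main]\label{th.main}
Let $d=d(n)$ satisfy $3\le d\le n$. With probability $1-o_n(1)$, a graph drawn from $\gReg$, with edge weights $(n-1)/d$, is a cut sparsifier of the clique with error $1.55/\sqrt d$. For fixed $d\ge3$, the same holds for a uniformly random simple $d$-regular graph.
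\end{theorem}

Since $1.55/\sqrt d<2\sqrt{d-1}/d$ for all $d\ge3$, random regular graphs beat the Ramanujan bound at every degree. For growing degree we find the exact constant, which is the one suggested in \cite{CST20}.

\begin{theorem}[Growing Degree]\label{th.growing}
Let $d=d(n)\le n$ tend to infinity. Let $\epsilon(H)$ be the least error with which $H\sim\gReg$, with edge weights $(n-1)/d$, is a cut sparsifier of the clique. Then $\sqrt d\,\epsilon(H)\to2P_*$ in probability.
\end{theorem}

With the numerical value of $P_*$, this puts the constant of Theorem~\ref{th.main} within $1.6\%$ of the best one that can hold for all degrees. Theorem~\ref{th.main} also gives the following at once.

\begin{corollary}\label{cor}
Fix $d\ge3$. With high probability, every set $S$ of at most $n/2$ vertices in a random $d$-regular graph has at least $(d/2-0.775\sqrt d)\,|S|$ edges leaving it.
\end{corollary}

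The corresponding closed form bound of Bollob\'as \cite{Bol88} has $\sqrt{\ln2}=0.832\ldots$ in place of $0.775$. For some small degrees stronger one-sided bounds are known. In particular, Manurangsi's expansion bounds for $d=4,6,8$ \cite{Man26} are better than Corollary~\ref{cor}, and the maximum cut bounds tabulated in \cite{CLMS22} are better than those implied by Theorem~\ref{th.main}.

\subsection{Techniques for Fixed Degree}

Sets of at most $n/5$ vertices are handled by a union bound (Section~\ref{sec.small}). For larger sets (Section~\ref{sec.linear}) we bound an exponential moment of the \emph{extremal} cut.

We replace each edge by two \emph{pins}, which attach its endpoints to random, externally fixed values. This is a discrete analogue of the Sudakov--Fernique comparison. For maximum cuts it is essentially the one-step replica symmetry breaking bound used in \cite{CLMS22}. For minimum cuts, the remainder in the interpolation is an indefinite quadratic form. We observe that if the pins are distributed like the values of the current optimum on the unmatched half-edges, then the remainder is a product of two numbers of the same sign. To keep the two distributions aligned, we examine a maximum point of a penalized interpolating function. This device is adapted from Mourrat's work on non-convex Gaussian spin glasses \cite{Mou21}.

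In the pinned model the vertices decouple, and each one poses a testing problem between two binomial distributions. We bound this by a Gaussian testing problem in which $d$ is replaced by about $d+\frac12$. The argument starts from a one-dimensional form of Caffarelli's contraction theorem \cite{Caf00} and sharpens it. What remains is to evaluate explicit functions at a dozen points.

\subsection{Techniques for Growing Degree}

In Section~\ref{sec.growing} we compare the graph with a Gaussian model one edge at a time, by Lindeberg's method as in \cite{Cha05}. A single matching perturbs the Gibbs measure only slightly, and this controls the dependence among its edges. We then show that bisections are the worst cuts in the Gaussian model, by splitting the Parisi equation at an intermediate time. The splitting is suggested by the generalized TAP free energy of Chen, Panchenko and Subag \cite{CPS21}.

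\subsection{Additional Remarks and Open Problems}

The natural common strengthening of Theorems~\ref{th.main} and~\ref{th.growing} is that the error is at most $2P_*/\sqrt d$ for every fixed $d\ge3$. We have not been able to prove or disprove this. Our fixed-degree argument uses one step of replica symmetry breaking, and for large $d$ it cannot go below about $1.538$. Going further seems to require a sparse counterpart of the recent results on non-convex Gaussian models \cite{CIM26}, with errors of smaller order than $1/d$ relative to the main term.

\section{Preliminaries}\label{sec.prelim}

From now on $H=(V,E)$ is an unweighted $d$-regular multigraph. For a set $S$ of size $k=\alpha n$ with $0<\alpha\le1/2$, put
\[
m=1-2\alpha,\qquad T=1-m^2=4\alpha(1-\alpha),\qquad
\xi(1)=\sqrt{\frac{1-\alpha}{\alpha}},\qquad \xi(0)=-\sqrt{\frac{\alpha}{1-\alpha}}.
\]
The vector $\xi^S_v=\xi(\mathbf 1_S(v))$ has sum $0$ and squared norm $n$. Expanding $\sum_{uv\in E}(\xi^S_u-\xi^S_v)^2$ gives
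\begin{equation}\label{eq.eps}
\eps_S:=1-\frac{\cut_H(S)}{d\alpha(1-\alpha)n}=\frac{2}{dn}\sum_{uv\in E}\xi^S_u\xi^S_v .
\end{equation}
With weights $(n-1)/d$, the relative error on $S$ is $(1-1/n)(1-\eps_S)-1=-\eps_S+O(1/n)$.

For $\beta\in\R$ define
\[
\rho=\rho_T(\beta)=\tanh\Big(\tfrac14\ln\big(1-T+Te^{4\beta}\big)\Big),\qquad K(a,b)=1+\rho\,\xi(a)\xi(b)\quad(a,b\in\{0,1\}).
\]
Then $\rho$ has the sign of $\beta$ and $-\alpha/(1-\alpha)<\rho<1$. So $K$ is positive, and
\begin{equation}\label{eq.odds}
\frac{K(0,0)K(1,1)}{K(0,1)^2}=1+\frac{4\rho}{T(1-\rho)^2}=e^{4\beta}.
\end{equation}
Let $a,b$ be independent Bernoulli$(\alpha)$ bits, and put $I_T(\rho)=\E[K(a,b)\ln K(a,b)]$. Then $I_T(0)=0$, and $I_T(1)=h(\alpha)$ is the binary entropy in nats. By \eqref{eq.odds}, $I_T'(\rho)=\E[\xi(a)\xi(b)\ln K(a,b)]=T\beta$. Set
\[
\ell_T(\beta)=T\beta\rho-I_T(\rho)=T\int_0^\beta\rho_T(t)\,\dd t .
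\]
In the orthonormal basis $1,\xi(a),\xi(b),\xi(a)\xi(b)$, the function $\ln K$ has constant coefficient $-\ell_T(\beta)$ and last coefficient $T\beta$. The linear terms cancel when summed over the edges of a regular graph. Therefore
\begin{equation}\label{eq.Lambda}
\Lambda_\beta(S):=\prod_{uv\in E}K\big(\mathbf 1_S(u),\mathbf 1_S(v)\big)=\exp\Big(\frac{dn}2\big(T\beta\,\eps_S-\ell_T(\beta)\big)\Big).
\end{equation}
The following facts are proved in Appendix~\ref{sec.analytic}.

\begin{lemma}\label{lem.analytic}
Let $\beta>0$ and $0<x<1$.
\begin{enumerate}
\item[(a)] $\ell_T(-\beta)\le\ell_T(\beta)$.
\item[(b)] $\ell_T(\beta)$ is convex in $T$.
\item[(c)] $I_T(x)/h(\alpha)$ is non-increasing in $T$.
\item[(d)] Let $R_{0.64}=0.767$ and $R_{0.8}=0.853$. For $T\in\{0.64,0.8\}$ we have $I_T(x)\ge Tx^2/(2R_T)$ and $\ell_T(\beta)\le TR_T\beta^2/2$.
\end{enumerate}
\end{lemma}

By \eqref{eq.Lambda} and part (a), for $\beta>0$ and $\eps>0$,
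\begin{equation}\label{eq.markov}
|\eps_S|\ge\eps\quad\Longrightarrow\quad\max\{\Lambda_\beta(S),\Lambda_{-\beta}(S)\}\ge\exp\Big(\frac{dn}2\big(T\beta\eps-\ell_T(\beta)\big)\Big).
\end{equation}

In Sections~\ref{sec.linear} and~\ref{sec.small}, the degree is fixed and $C=1.5499$. There $H$ is drawn from the \emph{pairing model}: each vertex has $d$ half-edges, and the $dn$ half-edges are matched uniformly at random. We write $\varphi$ and $\Phi$ for the standard Gaussian density and distribution function.

\section{Linear-sized cuts}\label{sec.linear}

\begin{theorem}[Linear Set Regime]\label{th.linear}
Fix $d\ge4$. In the pairing model, with probability $1-e^{-\Omega(n)}$, every set with $n/5\le|S|\le n/2$ satisfies $|\eps_S|<C/\sqrt d$.
\end{theorem}

Throughout this section $\alpha\in[1/5,1/2]$ and $\beta\ne0$. Implicit constants may depend on $\beta$ and $d$, but not on $\alpha$. The heart of the proof is the following comparison.

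\begin{theorem}[Edges Versus Pins]\label{th.comparison}
Let $N$ be even, and let $\Sigma\subseteq\{0,1\}^N$ be a non-empty set of vectors of equal Hamming weight. Let $M$ be a uniformly random perfect matching of $[N]$. Then
\[
\E_M\,\max_{\sigma\in\Sigma}\prod_{uv\in M}K(\sigma_u,\sigma_v)\ \le\ e^{O(N^{9/10})}\,\max_{0\le\tau\le1}\ \E_{\eta}\,\max_{\sigma\in\Sigma}\prod_{u\in[N]}K(\sigma_u,\eta_u),
\]
where $\eta_1,\dots,\eta_N$ are independent Bernoulli$(\tau)$ bits.
\end{theorem}

\subsection{Adding One Edge}

Put $z_a=K(a,a)^{-1/2}$ and $B(a,b)=z_az_bK(a,b)$. By \eqref{eq.odds}, $B(a,b)$ equals $1$ if $a=b$, and equals $w=e^{-2\beta}$ otherwise. For a probability vector $\nu=(\nu_0,\nu_1)$,
\begin{equation}\label{eq.B}
\nu^{\mathsf T}B\nu=(\nu\cdot z)^2+\rho\Big(\sum_b\nu_bz_b\xi(b)\Big)^2 .
\end{equation}

\begin{lemma}\label{lem.onestep}
Let $F:\Sigma\to(0,\infty)$ attain its maximum $F^*$ at $\sigma^*$. Let $u,v$ be independent uniform elements of a non-empty set $U\subseteq[N]$, and put
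\[
g_{\rm edge}=\frac1{F^*}\E_{u,v}\max_\sigma F(\sigma)B(\sigma_u,\sigma_v),\qquad
g_b=\frac1{F^*}\E_u\max_\sigma F(\sigma)B(\sigma_u,b).
\]
If $\beta<0$, let $\nu$ be any probability vector. If $\beta>0$, let $\nu$ be the law of $\sigma^*_u$. Then
\[
g_{\rm edge}\le2(\nu_0g_0+\nu_1g_1)-\nu^{\mathsf T}B\nu .
\]
\end{lemma}

\begin{proof}
Write $B(a,b)=\bar w-\theta\,\Gamma(a,b)$, where $\bar w=\max\{1,w\}$ and $\theta=|1-w|$. Here $\Gamma(a,b)=\mathbf 1\{a=b\}$ if $\beta<0$, and $\Gamma(a,b)=\mathbf 1\{a\ne b\}$ if $\beta>0$.

For each $u$, exactly one bit $b_u$ has $\Gamma(\sigma^*_u,b_u)=1$. Define $t_u\in[0,1]$ by
\[
\max_\sigma F(\sigma)B(\sigma_u,b_u)=(\bar w-\theta t_u)F^*.
\]
With the other bit in place of $b_u$, the maximum is $\bar wF^*$. So if $f_a=\E_u[t_u\mathbf 1\{\sigma^*_u=a\}]$, then $g_b=\bar w-\theta(\Gamma f)_b$.

Now consider a pair $u,v$. If $\Gamma(\sigma^*_u,\sigma^*_v)=0$, then $\max_\sigma F(\sigma)B(\sigma_u,\sigma_v)=\bar wF^*$. Otherwise $b_u=\sigma^*_v$ and $b_v=\sigma^*_u$, and there are three cases for $\sigma$.
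\begin{itemize}
\item If $\sigma_v=\sigma^*_v$, then $F(\sigma)B(\sigma_u,\sigma_v)\le(\bar w-\theta t_u)F^*$.
\item If $\sigma_u=\sigma^*_u$, the same holds with $t_v$ in place of $t_u$.
\item If $\sigma$ differs from $\sigma^*$ at both places, then $B(\sigma_u,\sigma_v)=\bar w-\theta$.
\end{itemize}
In each case the value is at most $(\bar w-\theta t_ut_v)F^*$. Hence
\[
g_{\rm edge}\le\bar w-\theta f^{\mathsf T}\Gamma f=2(\nu_0g_0+\nu_1g_1)-\nu^{\mathsf T}B\nu-\theta\,(\nu-f)^{\mathsf T}\Gamma(\nu-f).
\]
If $\beta<0$, the last quadratic form is a sum of squares. If $\beta>0$, it equals $2(\nu_0-f_0)(\nu_1-f_1)$, and both factors are non-negative because $t_u\le1$.
\end{proof}

\subsection{The Comparison Inequality}

\begin{proof}[Proof of Theorem~\ref{th.comparison}]
We may assume that $N$ is large. Take non-negative integers $j$ and $p=(p_0,p_1)$ with $s:=N-2j-p_0-p_1\ge0$. Let $\omega$ be a uniformly random arrangement, on disjoint coordinates, of $j$ edges, $p_0$ pins of value $0$ and $p_1$ pins of value $1$. Let $U$ be the set of the $s$ unused coordinates. Writing $\eta_u$ for the value of the pin at $u$, define
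\[
F_\omega(\sigma)=\prod_{\text{edges }uv}B(\sigma_u,\sigma_v)\prod_{\text{pins }u}\frac{B(\sigma_u,\eta_u)}{z_{\eta_u}},\qquad Z(j,p)=\E_\omega\max_{\sigma\in\Sigma}F_\omega(\sigma).
\]
The product $\prod_uz_{\sigma_u}$ is constant on $\Sigma$. Also, a Binomial$(N,p_1/N)$ variable equals $p_1$ with probability at least $1/(N+1)$. So it suffices to prove
\begin{equation}\label{eq.goal}
Z(N/2,0)\le e^{O(N^{9/10})}\max_{p_0+p_1=N}Z(0,p).
\end{equation}
We will use repeatedly that adding or removing an edge or a pin changes $Z$ by a bounded factor.

\medskip\noindent\emph{Step 1: controlling the number of unused coordinates.}
Put $L=\lceil N^{1/5}\rceil$, $\delta=L^{-1/2}$ and $\psi(s)=(s-L^4)^2/L^3$. Define
\[
\bar Y(j,p)=e^{-\delta j-\psi(s)}Z(j,p),\qquad Y^*=\max_{j,p}\bar Y(j,p).
\]
From any $(j,p)$, at most $|s-L^4|$ additions or removals bring $s$ within $1$ of $L^4$. Hence $\bar Y(j,p)\le Y^*\exp\big(O(|s-L^4|+1)-\psi(s)\big)$. For a suitable constant $A$, it follows that
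\begin{equation}\label{eq.slab}
\bar Y(j,p)\le e^{-L}Y^*\qquad\text{whenever }|s-L^4|>AL^3 .
\end{equation}

\medskip\noindent\emph{Step 2: controlling the values on the unused coordinates.}
Let $n_U(\sigma)\in\mathbb Z^2$ count the zeros and the ones of $\sigma$ on $U$. For $c\in\{0,\dots,N\}^2$ define
\[
F_{\omega,c}(\sigma)=F_\omega(\sigma)\,e^{-\|n_U(\sigma)-c\|_1/L},\qquad
Y(j,p,c)=e^{-\delta j-\psi(s)}\E_\omega\max_\sigma F_{\omega,c}(\sigma),
\]
with $Y=0$ if $s<0$. Fix a pair $(p,c)$ that maximizes $\sum_{j\ge0}Y(j,p,c)$, and call the maximum $G$. For all $j$ and $p'$ we have $\max_{c'}Y(j,p',c')\le\bar Y(j,p')\le\sum_{c'}Y(j,p',c')$. In particular $G\ge Y^*/(N+1)^2$.

Call a quantity \emph{negligible} if it is at most $e^{-L}N^{O(1)}G$. Put $|c|=c_0+c_1$. Since $\|n_U(\sigma)-c\|_1\ge\big|s-|c|\big|$, the terms of $G$ with $\big|s-|c|\big|>L^2$ are negligible. So are the terms covered by \eqref{eq.slab}. Some term is not negligible, and therefore $|c|=L^4+O(L^3)$.

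Let $\mathcal J$ be the set of $j\ge0$ with $\big|s-|c|\big|\le2L^2$. Put $t=\exp\big(2(|c|-L^4)/L^3\big)$, which is bounded above and away from zero. For $j\in\mathcal J$ and $i\in\{1,2\}$,
\begin{equation}\label{eq.slope}
e^{-\psi(s-i)}=t^i\,e^{-\psi(s)}\big(1+O(1/L)\big).
\end{equation}

\medskip\noindent\emph{Step 3: the inequality at the maximum.}
If $\beta>0$, let $\nu=c/|c|$. If $\beta<0$, choose $\nu$ with $\sum_b\nu_bz_b\xi(b)=0$, which is possible because $\xi(0)<0<\xi(1)$. In both cases \eqref{eq.B} gives $\nu^{\mathsf T}B\nu\ge(\nu\cdot z)^2$.

For $j\in\mathcal J$, apply Lemma~\ref{lem.onestep} to $F_{\omega,c}$ and $U$. If the maximizer satisfies $\|n_U(\sigma^*)-c\|_1\le L^2$, then the law of $\sigma^*_u$ is $c/|c|+O(1/L)$. So the conclusion of the lemma holds for our fixed $\nu$, up to an additive $O(1/L)$. For every other $\omega$ we have $\max F_{\omega,c}\le e^{-L}\max F_\omega$, so these arrangements contribute a negligible amount.

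Requiring $u\ne v$ changes $g_{\rm edge}$ by $O(1/s)$. Removing one or two coordinates from $U$ changes the factor $e^{-\|n_U(\sigma)-c\|_1/L}$ by a factor $1+O(1/L)$. Let $e_0,e_1$ be the unit vectors of $\mathbb Z^2$. Using \eqref{eq.slope} we obtain, up to a negligible error,
\[
e^\delta\,Y(j+1,p,c)\le2t\sum_b\nu_bz_b\,Y(j,p+e_b,c)-\big(t^2(\nu\cdot z)^2-O(1/L)\big)\,Y(j,p,c).
\]
Sum this over $j\in\mathcal J$. For $j\notin\mathcal J$, both $Y(j,p,c)$ and $Y(j+1,p,c)$ are negligible. By the choice of $(p,c)$, we have $\sum_jY(j,p+e_b,c)\le G$. Hence
\[
e^\delta\big(G-Y(0,p,c)\big)\le\big(2t(\nu\cdot z)-t^2(\nu\cdot z)^2+O(1/L)\big)G\le\big(1+O(1/L)\big)G .
\]
Since $\delta=L^{-1/2}$, this forces $Y(0,p,c)\ge\delta G/2$.

\medskip\noindent\emph{Step 4: conclusion.}
We have shown that $Y^*\le N^{O(1)}\bar Y(0,p)$. By \eqref{eq.slab}, the pins counted by $p$ leave only $O(L^4)$ coordinates unused. Pinning those as well gives $Y^*\le e^{O(L^4)}\max_{p'_0+p'_1=N}Z(0,p')$. On the other hand, removing $\lfloor L^4/2\rfloor$ edges from a perfect matching gives $Z(N/2,0)\le e^{O(L^4)+\delta N}Y^*$. Together these prove \eqref{eq.goal}.
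\end{proof}

\subsection{The Pinned Model}

For $y>0$ define
\[
c_d=\frac12+\frac2{3(d+1)},\qquad J(y)=\ln\big(2\Phi(y)\big),\qquad\kappa(y)=1+\frac{\varphi(y)}{y\,\Phi(y)} .
\]
The next lemma is proved in Appendix~\ref{sec.binomial}.

\begin{lemma}\label{lem.test}
Let $P_0$ and $P_1$ be the laws of two sequences of $d$ i.i.d.\ bits whose log-odds differ by $4\beta$. Put $y=|\beta|\sqrt{d+c_d}$. For every $x\in\R$,
\[
\sum_{\eta\in\{0,1\}^d}\max\big\{e^xP_0(\eta),\,e^{-x}P_1(\eta)\big\}\le\exp\big(J(y)+\kappa(y)x^2/2\big).
\]
\end{lemma}

\begin{lemma}\label{lem.moment}
In the pairing model, with $y=|\beta|\sqrt{d+c_d}$,
\[
\E\max_{|S|=\alpha n}\Lambda_\beta(S)\le\exp\Big(n\Big(J(y)-\frac{1-T}{2\kappa(y)}\Big)+O(n^{9/10})\Big).
\]
\end{lemma}

\begin{proof}
Apply Theorem~\ref{th.comparison} to the $N=dn$ half-edges, with $\Sigma$ consisting of the vectors induced by the sets $S$ of size $\alpha n$. By continuity, we may assume $0<\tau<1$.

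Let $\mu_b=\E K(b,\eta_1)$. Since $(1-\alpha)K(0,a)+\alpha K(1,a)=1$ for each $a$, we have $(1-\alpha)\mu_0+\alpha\mu_1=1$. Thus $\mu_0^{1-\alpha}\mu_1^\alpha\le1$. For a vertex $v$ with pins $\eta_{v,1},\dots,\eta_{v,d}$, put $X_b(v)=\prod_iK(b,\eta_{v,i})/\mu_b$. For every $x\in\R$ and every $S$ of size $\alpha n$,
\[
\prod_{v,i}K(\mathbf 1_S(v),\eta_{v,i})\le\prod_vX_{\mathbf 1_S(v)}(v)\le e^{-xmn}\prod_v\max\big\{e^xX_0(v),\,e^{-x}X_1(v)\big\}.
\]
The factors on the right are independent and do not depend on $S$. Each $X_b(v)$ is the density of a law $P_b$ of $d$ i.i.d.\ bits, and by \eqref{eq.odds} the log-odds of $P_0$ and $P_1$ differ by $4\beta$. Now apply Lemma~\ref{lem.test} with $x=m/\kappa(y)$, and recall that $m^2=1-T$.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{th.linear}]
Here $T\in[0.64,1]$. Given $y>0$, put $r_d=\sqrt{1+c_d/d}$ and $\beta=y/(r_d\sqrt d)$. Combine \eqref{eq.markov}, Lemma~\ref{lem.moment} for $\pm\beta$, and Markov's inequality. The probability that some set of size $\alpha n$ has $|\eps_S|\ge C/\sqrt d$ is at most $\exp(n\,\mathcal E(T)+O(n^{9/10}))$, where
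\[
\mathcal E(T)=J(y)-\frac{1-T}{2\kappa(y)}+\frac d2\,\ell_T(\beta)-\frac{C\sqrt d}2\,T\beta .
\]
By Lemma~\ref{lem.analytic}(b), $\mathcal E$ is convex in $T$. So for each of the intervals $[0.64,0.8]$ and $[0.8,1]$, it suffices to find one $y$ that makes $\mathcal E$ negative at both endpoints. A union bound over $|S|$ then finishes the proof.

The condition $\mathcal E(T)<0$ is equivalent to $f<C$, where
\[
f=A\,r_d+\frac{\sqrt d\,\ell_T(\beta)}{T\beta},\qquad A=\frac2{yT}\Big(J(y)-\frac{1-T}{2\kappa(y)}\Big).
\]
We make the following choices.
\[
\begin{array}{c|c|c|c|c}
\text{range of }T&\text{degrees}&y&J(y)&1/(2\kappa(y))\\\hline
{[0.64,0.8]}&d\ge4&1.72&0.649492&0.473844\\
{[0.8,1]}&d=4,5&1.5&0.624004&0.457655\\
{[0.8,1]}&d=6,7,8&1.25&0.581489&0.429782\\
{[0.8,1]}&d\ge9&1.1&0.547351&0.406791
\end{array}
\]

\emph{The endpoints $T<1$.} Lemma~\ref{lem.analytic}(d) gives $f\le Ar_d+A'/r_d$ with $A'=yR_T/2$. In every row below $A>A'$, so this bound increases with $r_d\ge1$. As $r_d$ decreases with $d$, only the least degree needs to be checked. We have $r_4\le1.07626$, $r_6\le1.04844$ and $r_9\le1.03101$. The last three columns are rounded up.
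\[
\begin{array}{c|c|c|c|c|c}
T&y&\text{least }d&A&A'&\text{bound on }f\\\hline
0.64&1.72&4&0.87011&0.65962&1.5494\\
0.8&1.72&4&0.80629&0.73358&1.5494\\
0.8&1.5&4&0.88746&0.63975&1.5496\\
0.8&1.25&6&0.99107&0.53313&1.5476\\
0.8&1.1&9&1.05908&0.46915&1.5470
\end{array}
\]

\emph{The endpoint $T=1$.} Here $\ell_1(\beta)=\ln\cosh\beta$ and $A=2J(y)/y$. Direct evaluation gives the following upper bounds.
\[
\begin{array}{c|ccccc}
d&4&5&6&7&8\\\hline
f&1.5423&1.5466&1.5495&1.5494&1.5495
\end{array}
\]
For $d\ge9$ we have $y=1.1$, $A\le0.99519$, $c_d\le0.567$ and $\beta^2\le0.13$. Also $1-r_d^{-2}=c_d\beta^2/y^2$. Therefore
\[
\frac{2\ln\cosh\beta}{\beta^2}\le1-\frac{\beta^2}6+\frac{2\beta^4}{45}\le1-0.16\,\beta^2\le1-\frac{1-r_d^{-2}}3 .
\]
It follows that
\[
f\le0.99519\,r_d+0.55\Big(\frac2{3r_d}+\frac1{3r_d^3}\Big).
\]
The right side is convex in $r_d$. It is at most $1.5452$ at $r_d=1$, and at most $1.5490$ at $r_d=1.03101$. Thus $f<C$ in all cases.
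\end{proof}

\section{Analysis for small cuts}\label{sec.small}

For the remaining sets, the first moment method of Bollob\'as \cite{Bol88} is enough.

\begin{theorem}[Small Set Regime]\label{th.small}
Fix $d\ge3$. In the pairing model, with probability $1-o_n(1)$, every set with $1\le|S|\le n/5$ satisfies $|\eps_S|<C/\sqrt d$. If $d=3$, this holds for all sets with $1\le|S|\le n/2$.
\end{theorem}

\begin{proof}
Let $|S|=k=\alpha n$. By symmetry, we may compute $\E\Lambda_\beta(S)$ by fixing the pairing and labelling a uniformly random set of $dk$ half-edges with $1$. If the labels were instead independent Bernoulli$(\alpha)$ bits, the expectation would be exactly $1$. Such bits have sum $dk$ with probability $\Omega(1/\sqrt{dk})$, by Stirling's formula. So $\E\Lambda_\beta(S)=O(\sqrt{dk})$ for every $\beta$.

Put $\eps=C/\sqrt d<1$, and use \eqref{eq.markov} with the $\beta$ for which $\rho_T(\beta)=\eps$. The probability that some set of size $k$ has $|\eps_S|\ge\eps$ is then at most
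\begin{equation}\label{eq.union}
O(\sqrt{dk})\exp\Big(nh(\alpha)-\frac{dn}2I_T(\eps)\Big).
\end{equation}
At $\alpha=1/5$, Lemma~\ref{lem.analytic}(d) gives
\[
\frac d2I_{0.64}(\eps)\ge\frac{0.64\,C^2}{4\cdot0.767}>0.5011,\qquad\text{while}\qquad h(1/5)<0.5005 .
\]
For $d=3$ and $\alpha=1/2$ we have $I_1(\eps)=\frac{1+\eps}2\ln(1+\eps)+\frac{1-\eps}2\ln(1-\eps)$, and $\frac32I_1(\eps)>0.72$, while $h(1/2)<0.70$.

By Lemma~\ref{lem.analytic}(c), it follows that $\frac d2I_T(\eps)\ge1.001\,h(\alpha)$ throughout the stated range of $\alpha$. Since $nh(\alpha)\ge k\ln(n/k)$, the bound \eqref{eq.union} is $O(\sqrt{dk})\,(k/n)^{k/1000}$. Its sum over $k\le n/2$ tends to zero by dominated convergence.
\end{proof}

\section{Growing degree}\label{sec.growing}

In this section we prove Theorem~\ref{th.growing}. Thus $H\sim\gReg$, $d\le n$ and $d\to\infty$.

\subsection{Small Sets}

The next lemma is a version, uniform in $d$, of the small set estimate of \cite{CST20}.

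\begin{lemma}\label{lem.smallgrowing}
For every $c>0$ there is $\alpha_0>0$ such that, with probability $1-o_n(1)$, every set with $1\le|S|\le\alpha_0n$ satisfies $|\cut_H(S)/\E\cut_H(S)-1|\le c/\sqrt d$.
\end{lemma}

\begin{proof}
Let $|S|=k=\alpha n$, and let $X$ count the edges inside $S$. Then $\cut_H(S)=dk-2X$, $\E X\le dk\alpha/2$ and $\E\cut_H(S)\ge dk/2$. So a failure at $S$ requires $|X-\E X|\ge t:=ck\sqrt d/4$.

To study the contribution of one matching, fix the matching and choose $S$ at random. The indicators of the vertices of $S$ are negatively associated, and hence so are their products over disjoint pairs \cite{JP83}. Therefore $\E e^{\theta X}\le\exp((e^\theta-1)\E X)$ for all real $\theta$. Chernoff's bound and the inequality $(1+x)\ln(1+x)-x\ge\frac x2\ln(1+x)$ give
\[
\Pr\big[|X-\E X|\ge t\big]\le2\exp\Big(-\frac{ck\sqrt d}8\ln\Big(1+\frac c{2\alpha\sqrt d}\Big)\Big).
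\]
The exponent is monotone in $d$. So once $\sqrt d\ge24/c$, the bound is at most $2(1+c^2/(48\alpha))^{-3k}$. This is at most $2(\alpha/e)^{2k}$ if $\alpha\le\alpha_0$ and $\alpha_0$ is small enough. Since $\binom nk\le(e/\alpha)^k$, a union bound completes the proof.
\end{proof}

\subsection{The Gaussian Model}

Let $g$ be an $n\times n$ matrix of independent standard Gaussians, and put $W(x)=x^{\mathsf T}gx/\sqrt{2n}$. By definition,
\[
P_*=\lim_{n\to\infty}\frac1n\E\max_{x\in\{\pm1\}^n}W(x),
\]
and this constant is positive. We use two published results. Both involve the equation
\begin{equation}\label{eq.pde}
\partial_t\Psi+\tfrac12\big(\partial_x^2\Psi+\gamma(t)(\partial_x\Psi)^2\big)=0,
\end{equation}
where $\gamma$ is a non-negative, non-decreasing step function. It is solved explicitly by the Cole--Hopf transform, and the solution is monotone in the terminal condition.

The first result is the Parisi formula at zero temperature \cite{AC17}. If $\Psi_\gamma$ solves \eqref{eq.pde} on $[0,1]$ with $\Psi_\gamma(1,x)=|x|$, then
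\begin{equation}\label{eq.parisi}
P_*=\inf_\gamma\cP(\gamma),\qquad\cP(\gamma)=\Psi_\gamma(0,0)-\frac12\int_0^1t\gamma(t)\,\dd t .
\end{equation}
The choice $\gamma\equiv1$ gives $2P_*\le\frac12+2J(1)<1.541$.

The second result is the bound of Guerra type \cite{Gue03} contained in \cite[Theorem 1.2]{JS21}. Fix $\alpha\in(0,1/2)$, and let $\Psi$ solve \eqref{eq.pde} on $[0,T]$ with $\Psi(T,x)=|x|-mx$. Then for every $x\in\R$,
\begin{equation}\label{eq.js}
\limsup_{n\to\infty}\frac1n\E\max_\sigma W(\sigma-m\mathbf 1)\le\Psi(0,x)-\frac12\int_0^Tt\gamma(t)\,\dd t,
\end{equation}
where $\sigma\in\{\pm1\}^n$ has $\lfloor\alpha n\rfloor$ negative entries. To obtain this form from the one recorded in \cite[Section 2]{CST20}, divide the Hamiltonian by two. The Lagrange multiplier used there becomes the field $x$, because $\zeta^2=T-2m\zeta$ for $\zeta=\pm1-m$.

Let $\cX_k=\{\xi^S:|S|=k\}$.

\begin{lemma}\label{lem.gauss}
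Fix $\alpha_0>0$. Uniformly for $\alpha_0n\le k\le n/2$, we have $\E\max_{\cX_k}W\le(P_*+o(1))n$. Equality holds for $k=n/2$.
\end{lemma}

\begin{proof}
For vectors of norm $\sqrt n$ we have $|W(x)-W(x')|\le\sqrt2\,\|g\|\,\|x-x'\|$, and $\E\|g\|^2=O(n)$. So changing $k$ by $\delta n$ changes $\E\max_{\cX_k}W$ by $O(\sqrt\delta\,n)$. It therefore suffices to treat a fixed $\alpha$.

The law of $W$ is invariant under sign changes of the coordinates. Hence a maximizer over $\{\pm1\}^n$, given a random global sign, is uniformly distributed. It is within $O(\sqrt n)$ coordinates of a bisection in expectation. This settles $k=n/2$.

Now let $\alpha<1/2$ and $q=m^2$. Fix a step function $\gamma$ on $[0,1]$, and put
\[
\lambda=\inf_x\big(\Psi_\gamma(q,x)-mx\big),\qquad a(t)=\int_{q+t}^1\gamma .
\]
The function $\Psi_\gamma(q+t,\,x-m\,a(t))-mx+q\,a(t)/2$ solves \eqref{eq.pde} on $[0,T]$ with coefficient $\gamma(q+t)$ and terminal condition $|x|-mx$. Substituting it into \eqref{eq.js} and minimizing over $x$, we find that the left side of \eqref{eq.js} is at most
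\[
\lambda-\frac12\int_q^1t\gamma(t)\,\dd t .
\]

Since $\Psi_\gamma(q,\cdot)$ is even, $\Psi_\gamma(q,x)\ge\lambda+m|x|$. Put $\tilde\gamma(t)=q\gamma(qt)$. The solution of \eqref{eq.pde} on $[0,q]$ with terminal condition $m|x|$ is $q\Psi_{\tilde\gamma}(t/q,x/m)$. By monotonicity, $\Psi_\gamma(0,0)\ge\lambda+q\Psi_{\tilde\gamma}(0,0)$. As $\int_0^qt\gamma(t)\,\dd t=q\int_0^1t\tilde\gamma(t)\,\dd t$, we get
\[
\lambda-\frac12\int_q^1t\gamma(t)\,\dd t\le\cP(\gamma)-q\,\cP(\tilde\gamma)\le\cP(\gamma)-qP_* .
\]
Taking the infimum over $\gamma$ bounds the left side of \eqref{eq.js} by $(1-q)P_*=TP_*$. Finally, if $S$ is the set of negative entries of $\sigma$, then $\sigma-m\mathbf 1=-\sqrt T\,\xi^S$. So $W(\sigma-m\mathbf 1)=T\,W(\xi^S)$.
\end{proof}

\subsection{From Matchings to Gaussians}

Put $W_H(\xi)=d^{-1/2}\sum_{uv\in E}\xi_u\xi_v$. By \eqref{eq.eps}, $W_H(\xi^S)=\frac n2\sqrt d\,\eps_S$.

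\begin{lemma}\label{lem.lindeberg}
Fix $\alpha_0>0$. For either sign, and uniformly for $\alpha_0n\le k\le n/2$,
\[
\E\max_{\cX_k}(\pm W_H)=\E\max_{\cX_k}W+o(n).
\]
\end{lemma}

\begin{proof}
Fix $\lambda>0$. Implicit constants may depend on $\lambda$ and $\alpha_0$. Note that the vectors of $\cX_k$ have entries of size $O(1)$. For $f:\cX_k\to\R$, put $F(f)=\lambda^{-1}\ln\sum_\xi e^{\lambda f(\xi)}$. This differs from $\max f$ by at most $n/\lambda$.

List the edges $u_jv_j$, for $1\le j\le dn/2$, matching by matching, in uniformly random order within each matching. Put $X_j(\xi)=\pm\xi_{u_j}\xi_{v_j}$. Let $Y_1,\dots,Y_{dn/2}$ be independent centered Gaussian processes, independent of $H$, with covariance $Q^2$, where $Q=\langle\xi,\xi'\rangle/n$. Then $d^{-1/2}\sum_jY_j$ has the law of $W$. We exchange $Y_j$ for $X_j$ one index at a time.

Fix $j$, and put $f=d^{-1/2}\big(\sum_{i<j}X_i+\sum_{i>j}Y_i\big)$. Let $\langle\cdot\rangle$ denote the average over independent $\xi,\xi'$ drawn with probability proportional to $e^{\lambda f}$. For $X\in\{X_j,Y_j\}$, Taylor's theorem gives
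\begin{equation}\label{eq.taylor}
\E F(f+d^{-1/2}X)=\E F(f)+\frac{\E\langle X(\xi)\rangle}{\sqrt d}+\frac\lambda{2d}\E\big\langle X(\xi)^2-X(\xi)X(\xi')\big\rangle+O(d^{-3/2}).
\end{equation}
For $X_j$ the remainder estimate is clear. For $Y=Y_j$ and $0\le\theta\le\lambda$, Jensen's inequality bounds the tilted third moment $\langle|Y|^3e^{\theta Y}\rangle/\langle e^{\theta Y}\rangle$ by $\langle|Y|^3e^{\theta Y}\rangle e^{-\theta\langle Y\rangle}$. This has bounded expectation, because given $f$, the variables $Y(\xi)$ and $\langle Y\rangle$ are Gaussian with variance at most $1$.

Let $U$ be the set of vertices not yet covered by the current matching. For a bounded vector $\chi$, write $\bar\chi_U$ for its average on $U$. Given the past, the expectation of $\chi_{u_j}\chi_{v_j}$ is $\bar\chi_U^2+O(1/|U|)$. We apply this with $\chi_v$ equal to $\xi_v$, $\xi_v^2$ or $\xi_v\xi'_v$. The averages $\bar\chi_V$ of these vectors are $0$, $1$ and $Q$. Put $D=\bar\chi_U-\bar\chi_V$. We claim that in all three cases
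\begin{equation}\label{eq.D}
\E\langle D^2\rangle=O(\Delta),\qquad\Delta=\min\Big\{1,\frac n{d\,|U|}\Big\}.
\end{equation}

To prove this, let $\langle\cdot\rangle_0$ be the average obtained by deleting from $f$ the edges of the current matching. This measure is independent of that matching. Let $R=\lambda d^{-1/2}\sum_i(X_i(\xi)+X_i(\xi'))$, summed over the deleted edges. For a small constant $\theta>0$, Jensen's inequality gives
\[
\theta|U|\E\langle D^2\rangle\le\E\ln\big\langle e^{\theta|U|D^2+R}\big\rangle_0-\E\ln\big\langle e^R\big\rangle_0\le\max_{\xi,\xi'}\ln\E e^{\theta|U|D^2+R}-\min_{\xi,\xi'}\E R .
\]
Fix $\xi$ and $\xi'$. We have three estimates.
\begin{itemize}
\item $\E R=O(1)$, because $\E\xi_{u_i}\xi_{v_i}=-1/(n-1)$.
\item $\ln\E e^{2R}=O(1+n/d)$, by Azuma's inequality. Indeed, $R$ is a function of a random permutation of $V$, and it changes by $O(d^{-1/2})$ under a transposition.
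\item $\E e^{2\theta|U|D^2}=O(1)$, by Hoeffding's inequality for sampling without replacement.
\end{itemize}
The Cauchy--Schwarz inequality and $d\le n$ now give $\E\langle D^2\rangle=O(n/(d|U|))$. Since $D$ is bounded, \eqref{eq.D} follows.

By \eqref{eq.taylor}, \eqref{eq.D} and $1/|U|\le\Delta$, the $j$-th exchange changes $\E F$ by
\[
O\big(d^{-1/2}\Delta+d^{-1}\sqrt\Delta+d^{-3/2}\big).
\]
Over one matching, $\sum\Delta=O(n\ln d/d)$ and $\sum\sqrt\Delta=O(n/\sqrt d)$. So the total change over the $d$ matchings is $O(n\ln d/\sqrt d)=o(n)$. Letting $\lambda\to\infty$ after $n\to\infty$ proves the lemma.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{th.growing}]
Lemma~\ref{lem.smallgrowing} with $c=P_*$ handles the sets of size at most $\alpha_0n$. Let $\alpha_0n\le k\le n/2$. Switching two edges of a matching changes $\max_{\cX_k}(\pm W_H)$ by $O(d^{-1/2})$. By Azuma's inequality over the $dn/2$ edges, this maximum is within $n^{2/3}$ of its mean except with probability $e^{-\Omega(n^{1/3})}$. So with high probability this holds for all $k$ and both signs.

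Lemmas~\ref{lem.gauss} and~\ref{lem.lindeberg} then give $\sqrt d\,|\eps_S|\le2P_*+o(1)$ for all these sets, with equality for some bisection. The relative error differs from $-\eps_S$ by $O(1/n)=o(1/\sqrt d)$.
\end{proof}

\section{Cut sparsification at every degree}

\begin{proof}[Proof of Theorem~\ref{th.main}]
Every subsequence of $d(n)$ has a further subsequence that is constant or tends to infinity. So it suffices to treat these two cases. If $d\to\infty$, the result follows from Theorem~\ref{th.growing} and $2P_*<1.541$.

Let $d\ge3$ be fixed. By Theorems~\ref{th.linear} and~\ref{th.small}, with high probability in the pairing model, $|\eps_S|<1.5499/\sqrt d$ whenever $1\le|S|\le n/2$. Larger sets are covered by taking complements. For large $n$, the weighted graph therefore has error at most $1.55/\sqrt d$.

The pairing model is simple with probability bounded away from zero, and conditioned on this it is a uniformly random simple $d$-regular graph. Moreover, for fixed $d\ge3$, the distribution $\gReg$ is contiguous to the pairing model conditioned on having no loops (Janson \cite{Jan95}; see \cite[Section 9.5]{JLR00}). So every property that holds with high probability in the pairing model does so in both of these models.
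\end{proof}

\appendix

\section{Analytic Inequalities}\label{sec.analytic}

\begin{proof}[Proof of Lemma~\ref{lem.analytic}]
(a) By Cauchy--Schwarz, $(1-T+Te^{4t})(1-T+Te^{-4t})\ge1$. So $-\rho_T(-t)\le\rho_T(t)$ for $t>0$, and we integrate.

(b) For $t>0$, put $X=T(e^{4t}-1)$. Then $T\rho_T(t)=\big(2+X-2\sqrt{1+X}\big)/(e^{4t}-1)$, which is convex in $T$.

(c) By \eqref{eq.odds}, $I_T'(x)=\frac T4\ln(1+X/T)$, where $X=4x/(1-x)^2$ increases with $x$. The function $\ln\ln(1+e^u)$ is concave in $u$. So for $T<T'$, the ratio $I_T'(x)/I_{T'}'(x)$ is non-increasing in $x$. Consequently
\[
\frac{\int_0^xI_T'}{\int_0^1I_T'}\ge\frac{\int_0^xI_{T'}'}{\int_0^1I_{T'}'} .
\]
The denominators are the corresponding entropies.

(d) Put $q=1-T$. Differentiating once more gives
\[
\frac T{I_T''(x)}=1-x^2-q\,\frac{(1-x)^3}{1+x}\le1-x^2-q(1-x)^4 .
\]
Let $\zeta$ have density $2(1-t)$ on $[0,1]$, so that $I_T(x)=\frac{x^2}2\E I_T''(x\zeta)$. By Jensen's inequality, $I_T(x)\ge Tx^2/(2p(x))$, where
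\[
p(x)=\E\big[1-x^2\zeta^2-q(1-x\zeta)^4\big]=1-\frac{x^2}6-q\Big(1-\frac{4x}3+x^2-\frac{2x^3}5+\frac{x^4}{15}\Big).
\]
Since $p''\le-1/3$, we have $\max p\le p(x_0)+\frac32p'(x_0)^2$ for every $x_0$. For $q=0.36$, we have $p(0.57)<0.7667$ and $|p'(0.57)|<0.003$. For $q=0.2$, we have $p(0.41)<0.8529$ and $|p'(0.41)|<0.003$. In both cases $\max p\le R_T$, which proves the bound on $I_T$. Finally,
\[
\ell_T(\beta)=T\beta\rho-I_T(\rho)\le T\beta\rho-\frac{T\rho^2}{2R_T}\le\frac{TR_T\beta^2}2 .\qedhere
\]
\end{proof}

\section{Binomial Versus Gaussian Testing}\label{sec.binomial}

For $1\le k\le d$, let $F(t)$ be the probability that at least $k$ of $d$ independent bits with log-odds $t$ are equal to one.

\begin{lemma}\label{lem.slope}
The function $z(t)=\Phi^{-1}(F(t))$ satisfies $z'(t)\le\frac12\sqrt{d+c_d}$ for all $t$.
\end{lemma}

\begin{proof}
Put $D=d+1$. The function $F$ is a distribution function whose density $f=e^{-V}$ is proportional to $e^{kt}/(1+e^t)^D$. So $V''(t)=\frac D4\sech^2(t/2)\le a^2$, where $a=\sqrt D/2$.

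We first show that $z'\le a$. Fix $t$, and put $b=V'(t)/a$. Integrating $f(t+x)\ge f(t)\exp(-abx-a^2x^2/2)$ over $x<0$ and over $x>0$ gives
\[
\Phi(z)\ge\frac{f(t)}a\,\frac{\Phi(b)}{\varphi(b)},\qquad\Phi(-z)\ge\frac{f(t)}a\,\frac{\Phi(-b)}{\varphi(b)} .
\]
The ratio $\Phi/\varphi$ is increasing. Using the first inequality if $z\le b$, and the second if $z\ge b$, we get $z'=f(t)/\varphi(z)\le a$.

To sharpen this, regard $t$ as a function of $z$, and put $u(z)=f(t(z))/\varphi(z)=1/t'(z)$. Then $u'=zu-V'(t(z))$ and $u''=u+zu'-V''(t(z))/u$. Let $\mathcal L=\partial_z^2-z\partial_z$. It follows that
\[
\mathcal L(u^2)\ge2u\,\mathcal Lu=2u^2-2V''(t(z)).
\]
Let $(X_s)$ be the Ornstein--Uhlenbeck process with generator $\mathcal L$, started at $z$. The process
\[
e^{-2s}u(X_s)^2+\int_0^s2e^{-2r}V''(t(X_r))\,\dd r
\]
is a bounded local submartingale. Therefore
\[
u(z)^2\le\int_0^\infty2e^{-2s}\,\E V''(t(X_s))\,\dd s .
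\]

Let $z_0$ be the point where $t(z_0)=0$. Since $t'\ge1/a$, we have $V''(t(x))\le\frac D4\sech^2\big((x-z_0)/\sqrt D\big)$. The variable $X_s$ is Gaussian with variance $1-e^{-2s}$. As $\sech^2$ is even and unimodal, the expectation of the last bound is largest when the mean of $X_s$ is $z_0$. Under the measure $2e^{-2s}\dd s$, the variance $1-e^{-2s}$ is uniformly distributed on $[0,1]$.

Let $Z$ be a standard Gaussian, and let $\zeta$ be independent and uniform on $[0,1]$. Using $\sech^2x\le1-x^2+\frac23x^4$, we conclude that
\[
4u(z)^2\le D\,\E\sech^2\big(Z\sqrt{\zeta/D}\big)\le D-\frac12+\frac2{3D}=d+c_d .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.test}]
By symmetry, assume that $P_0$ has log-odds $t$ and $P_1$ has log-odds $t+4|\beta|$. The ratio $P_1(\eta)/P_0(\eta)$ increases with the number of ones in $\eta$. So the sum in the lemma equals $e^{x}$, or $e^{-x}$, or
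\[
e^x\big(1-F(t)\big)+e^{-x}F(t+4|\beta|)
\]
for some threshold $1\le k\le d$. By Lemma~\ref{lem.slope}, in each case it is at most
\[
G(x):=\sup_z\big(e^x\Phi(-z)+e^{-x}\Phi(z+2y)\big)=e^x\Phi(y+x/y)+e^{-x}\Phi(y-x/y).
\]
We have $G(0)=2\Phi(y)$, $G'(0)=0$ and
\[
G''(x)-G(x)=\frac{2\varphi(y)}y\,e^{-x^2/(2y^2)}\le\frac{2\varphi(y)}y .
\]
Integrating this differential inequality, and then using Bernoulli's inequality with $\kappa=\kappa(y)\ge1$, gives
\[
G(x)\le2\Phi(y)\big(1+\kappa(\cosh x-1)\big)\le2\Phi(y)(\cosh x)^\kappa\le2\Phi(y)\,e^{\kappa x^2/2}.\qedhere
\]
\end{proof}

\end{document}
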